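\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ESL}{\mathrm{ESL}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{On the Rate-Sidelobe Tradeoff of Random Communication Waveforms over Delay-Doppler Zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang \emph{et al.} proved that no orthonormal basis of $\mathbb C^N$ attains the minimum expected sidelobe level (ESL) of the discrete periodic ambiguity function on a $2\times2$ block of delay-Doppler bins. This paper determines by how much the minimum is missed, and how many data symbols must be given up to close the gap. For $N-r$ PSK symbols on arbitrary orthonormal waveforms, we show that the least peak ESL over a fixed rectangular zone is of order $\log(1+\rho)\log^2(2+1/\rho)$, where $\rho$ is of order $N^2/(r+1)^3$. This holds uniformly for $0\le r\le N^{1-\gamma}$, for any fixed $\gamma>0$. Thus the optimal sidelobes grow like $\log N$ at full load, and tend to zero if and only if $r/N^{2/3}\to\infty$. The bounds are also sharp in their dependence on the size of the zone, and the converse assumes no lattice structure.
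\end{abstract}

\begin{IEEEkeywords}
Integrated sensing and communication (ISAC), ambiguity function, low-ambiguity zone, Weyl-Heisenberg group.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{C}{ommunication}-centric ISAC uses the data payload as a radar probe. The sidelobes of the ambiguity function (AF) are then random, and their average depends on the modulation. At zero Doppler, OFDM with a cyclic prefix minimizes the expected sidelobe level (ESL) for QAM and PSK symbols \cite{Liu}. Moving targets, however, call for low sidelobes over a two-dimensional zone, as in the design of deterministic sequences \cite{Ye}.

Zhang \emph{et al.} \cite{Zhang} found an obstruction to this goal. For a constellation of kurtosis $\kappa<2$ and an orthonormal basis of $\mathbb C^N$, each ESL is at least $(\kappa-1)N$. Their main theorem \cite[Thm.~1]{Zhang} says that this floor cannot be attained at $(k,q)$, $(k+1,q)$ and $(k,q+1)$ together. It does not bound the excess over the floor, and it requires all $N$ dimensions to carry data. Later works consider exactly diagonalizable delay-Doppler supports \cite{Li} and numerically optimized non-unitary square matrices \cite{NORA}.

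The closest quantitative results are Balian-Low theorems. Nitzan and Olsen \cite{NO} proved that the least time-frequency spread of a finite Gabor basis is logarithmic. In continuous time, Kama \cite{Kama} found the corresponding interference law, with its sharp constant, for lattice-periodic bases with a fixed number of pulses per period, and related it to sidelobes. For incomplete lattice systems, \cite{Kama} bounds the energy that leaves the signal space and shows numerically that excess bandwidth reduces interference. These results leave two questions for general modulations of a finite block:
\begin{itemize}
\item How far above the floor must the ESL lie on a two-dimensional zone?
\item How many symbols must be sacrificed to remove this excess?
\end{itemize}

A single pair of matching bounds settles both. On the zone $|k|\le K$, $|q|\le Q$, the least excess at full load is of order $KQ\log(N/KQ)$. For PSK and a fixed zone, the sidelobes can be kept bounded exactly when at least order $N^{2/3}$ dimensions are idle. Past this threshold we determine their rate of decay, including its logarithmic factor.

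Several classical ideas enter the proofs. The converse uses a variant of the Exel-Loring winding argument \cite{EL} for Voiculescu's unitaries \cite{Voi}. The constructions use unimodular Zak transforms with a vortex \cite{JHJ,NO,Kama}, the universal connection of Narasimhan and Ramanan \cite{NR}, Brockett's assignment of one harmonic to each prescribed area \cite{Bro}, and a dyadic hierarchy as in branched transport \cite{Xia}.

Sec.~II sets up the model, Sec.~III presents the results with examples, and Sec.~IV concludes. The main proofs are in the appendices.

\emph{Notations}: $j=\sqrt{-1}$, and logarithms are binary. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\|\cdot\|_{(n)}$ is the sum of the $n$ largest singular values. An isometry is a matrix with orthonormal columns. The letters $c,C$ denote positive absolute constants, and $\lesssim$, $\asymp$, $O(\cdot)$ hide only such constants.

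\section{System Model and Performance Metrics}
\subsection{Signal Model}
The transmitted block is $\mathbf x=U\mathbf s\in\mathbb C^N$, where $U$ is an $N\times M$ isometry. Let $\mathcal U(N,r)$ be the set of such matrices with $M\ge N-r$, that is, with at most $r$ idle dimensions. The model of \cite{Zhang} is the case $r=0$.

\begin{assumption}
The symbols are i.i.d., with $\mathbb E s_n=\mathbb E s_n^2=0$, $\mathbb E|s_n|^2=1$ and $\mathbb E|s_n|^4=\kappa$. PSK means $\kappa=1$.
\end{assumption}

Let $J$ be the cyclic delay by one sample, $D=\Diag(e^{j2\pi t/N})_{t=0}^{N-1}$, and $G_{k,q}=D^qJ^k$. Then
\begin{equation}\label{WH}
G_{k,q}G_{k',q'}=e^{-j2\pi kq'/N}G_{k+k',q+q'}.
\end{equation}

\subsection{Performance Metrics}
The ESL of the discrete periodic AF at $z=(k,q)$ is $\ESL_U(z)=\mathbb E|\mathbf x^HG_z\mathbf x|^2$. Put $T_z=U^HG_zU$. Expanding the fourth moments, as in \cite{Zhang,Kama}, gives
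\begin{equation}\label{ESL}
\ESL_U(z)=|\Tr T_z|^2+\cV_U(z)+(\kappa-1)\sum_n|(T_z)_{nn}|^2,\qquad
\cV_U(z):=\sum_{m\ne n}|(T_z)_{mn}|^2 .
\end{equation}
For integers $K,Q\ge1$ with $KQ\le N/2$, let
$\Omega=\{(k,q)\ne(0,0):|k|\le K,\ |q|\le Q\}$. The optimal peak ESL under PSK is
\[
\cE(r)=\min_{U\in\mathcal U(N,r)}\ \max_{z\in\Omega}\ \ESL_U(z).
\]
It will be described by the quantities
\begin{equation}
\delta=\frac{KQ}{N},\qquad \epsilon=\frac{r+KQ}{N},\qquad
\rho=\frac{\delta}{\epsilon^3}=\frac{KQN^2}{(r+KQ)^3},\qquad
\cF(\rho)=\log(1+\rho)\log^2\Big(2+\frac1\rho\Big).
\end{equation}

\section{Characterization of the Optimal Sidelobe Level}
\subsection{Main Results}
We begin with the converse, which applies to three bins placed anywhere in the plane.

\begin{thm}\label{lower}
Let $0\le r\le N/200$. For every $U\in\mathcal U(N,r)$ and every $(k,q)\in\ZZ_N^2$,
\[
\max\{\cV_U(k,q),\ \cV_U(k+K,q),\ \cV_U(k,q+Q)\}\ \ge\ c\,KQ\,\cF(\rho).
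\]
\end{thm}
\begin{proof}See Appendix~\ref{appA}.\end{proof}

One modulation meets this bound on the whole zone.

\begin{thm}\label{upper}
Let $0<\gamma\le1$ and $0\le r\le\min\{N/200,\,N\delta^\gamma\}$. There is $U\in\mathcal U(N,r)$ such that, for all $z\in\Omega$,
\[
\Tr T_z=0,\qquad \cV_U(z)\le C\gamma^{-3}KQ\,\cF(\rho).
\]
\end{thm}
\begin{proof}See Appendix~\ref{appB}.\end{proof}

\begin{corollary}[Rate-Sidelobe Tradeoff]\label{law}
Under the hypotheses of Theorem~\ref{upper},
\begin{equation}
c\,KQ\,\cF(\rho)\le\cE(r)\le C\gamma^{-3}KQ\,\cF(\rho).
\end{equation}
The same bounds hold if the peak over $\Omega$ is replaced by the average. For fixed $K,Q$ and any sequence $r=r(N)$, we have $\cE(r)\to0$ if and only if $r/N^{2/3}\to\infty$, and $\cE(r)$ is bounded if and only if $\liminf r/N^{2/3}>0$.
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{ESL} and Theorem~\ref{upper}. For the lower bound, sum Theorem~\ref{lower} over $-K\le k\le0$, $-Q\le q\le0$. Each bin of $\Omega$ occurs at most three times, and $\cV_U(0,0)=0$, so the average obeys the bound. The last assertions follow because $\cE$ is nonincreasing, so that $r$ may be replaced by $\min\{r,\lfloor N^{3/4}\rfloor\}$.
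\end{proof}

\textbf{Remark 1}. For $r=0$ and $z\ne0$, \eqref{ESL} reads $\ESL_U(z)=(\kappa-1)N+(2-\kappa)\cV_U(z)$, and $\rho=\delta^{-2}$. Hence \cite[Thm.~1]{Zhang} is the statement that the maximum in Theorem~\ref{lower} is nonzero when $r=0$ and $K=Q=1$. For every $\kappa<2$, the two theorems show that the least peak excess over the floor on $\Omega$ is of order $(2-\kappa)KQ\log(N/KQ)$. In continuous time, bases without lattice structure avoid such a logarithm \cite{Kama}. In a finite block they do not.

Some restriction on $r$ is necessary in Theorem~\ref{lower}. The next result shows that an obstruction persists down to half load.

\begin{proposition}\label{half}
Every $N\times M$ isometry with $M>N/2$ satisfies $\max_{z\in\Omega}\cV_U(z)\ge(2M-N)\delta^2/49$.
\end{proposition}
\begin{proof}See Appendix~\ref{appC}.\end{proof}

\textbf{Remark 2}. The bounds do not match when $r/N$ is a fixed fraction below $1/2$. Taking $\gamma=1/\log(1/\delta)$ then gives $\cE(r)$ of order at most $N\delta^2\log^5(1/\delta)$. The lower bound has order $N\delta^2\log^2(1/\delta)$ for $r\le N/200$, and $N\delta^2$ otherwise. In this range the power of the logarithm remains open.

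\subsection{Case Study}
Let $K=Q=1$, with PSK symbols.

\subsubsection{Fully Loaded Waveforms}
Single-carrier, OFDM, OTFS and AFDM waveforms all have peak ESL $N$ on $\Omega$ \cite[Sec.~III-B]{Zhang}, whereas $\cE(0)\asymp\log N$.

\subsubsection{Comb OFDM}
Let $N\ge4$ be even, and load every second subcarrier. Then $T_{k,\pm1}=0$, while $T_{\pm1,0}$ is diagonal and traceless. The ESL vanishes on $\Omega$, so the condition $M>N/2$ in Proposition~\ref{half} cannot be relaxed.

\subsubsection{Windowed OFDM}
For $1\le s\le a$, define the window
\begin{equation}\label{win}
w_{a,s}(t)=\cos\Big(\frac\pi2\Big[\frac{|t|-(a-s)/2}{s}\Big]_0^1\Big),
\end{equation}
where $[\cdot]_0^1$ clips to $[0,1]$. It satisfies $\sum_n w_{a,s}(t+na)^2=1$. Let $N=P(a+s+1)$ with integers $P,a\ge2$ and $s$. In each of the $P$ slots, send a cyclically extended OFDM symbol with $a$ subcarriers, multiplied by this window. Then $r=P(s+1)$.

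In the time basis of one slot, $T_{k,q}$ is a weighted cyclic shift by $k$. Its weights are constant up to $O(a/N)$, apart from an error $O(s^{-2})$ at $O(s)$ samples. The trace vanishes in each slot if $k\ne0$, and after summing over the slots if $k=0$. Hence
\[
\ESL_U(z)\lesssim \frac{a^2}{N}+\frac{N}{as^3},\qquad z\in\Omega .
\]
The choice $a\asymp N^{1/2}$, $s\asymp N^{1/6}$ gives bounded sidelobes with $r\asymp N^{2/3}$, which is optimal by Corollary~\ref{law}. Past the threshold this estimate is at best of order $\rho^{1/3}$, whereas the optimum is $\rho\log^2(1/\rho)$.

\section{Conclusions}
We have sharpened the no-go theorem of \cite{Zhang} to an order-optimal tradeoff between the number of symbols and the sidelobe level on a delay-Doppler zone. For a fixed zone, the transition from growing to vanishing PSK sidelobes occurs at $N^{2/3}$ idle dimensions, so the obstruction can be removed at a vanishing relative loss of rate. The constants have not been optimized, and the multiscale construction is not intended for short blocks. The sharp constants, and the power of the logarithm in Remark~2, are left for future work.

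\appendices
\section{Proof of Theorem \ref{lower}}\label{appA}
We use Mirsky's inequality \cite{Mir}: the differences of the ordered singular values of $X$ and $Y$ have $\ell_2$ norm at most $\|X-Y\|_F$ and $\ell_1$ norm at most $\|X-Y\|_*$.

Write the maximum in the theorem as $\eta^2=KQ\mu$. We must show $\mu\gtrsim\cF(\rho)$. Deleting columns does not increase $\cV_U$, so let $M=N-r$. Put $d=4r$, $G_1=J^K$ and $G_2=D^Q$, so that $G_2G_1=e^{j2\pi\delta}G_1G_2$.

\begin{lemma}\label{block}
In a suitable orthonormal basis there are unitaries $\hat G_\nu=\Lambda_\nu\oplus\Gamma_\nu$, $\nu=1,2$, with $\Lambda_\nu$ diagonal and $\Gamma_\nu$ of size $d$, as follows. The block-diagonal part $E_\nu$ and the block-off-diagonal part $B_\nu$ of $Z_\nu=G_\nu-\hat G_\nu$ satisfy
\begin{equation}\label{EB}
\|E_\nu\|_F\lesssim\eta,\qquad
\|B_\nu\|_*\lesssim r^{3/4}\eta^{1/2}\le N\sqrt\delta\,(\mu/\rho)^{1/4}.
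\end{equation}
Moreover, the last $d$ rows and the last $d$ columns of $Z_\nu$ have squared Frobenius norm $O(\sqrt r\,\eta)$.
\end{lemma}
\begin{proof}
Let $z$ be one of the three bins, and $R_z=(I-UU^H)G_zU$. The matrix $I-T_z^HT_z=R_z^HR_z$ has rank at most $r$, so the $M-r$ largest singular values of $T_z$ equal $1$. Compare $T_z$ with its diagonal part by Mirsky's inequality. Outside $r$ exceptional indices, we get $\sum_n(1-|(T_z)_{nn}|)^2\le\eta^2$.

Delete $3r$ columns of $U$, including the exceptional ones of all three bins, and redefine $T_z,R_z$ accordingly. Each $T_z$ is now within Frobenius distance $\sqrt2\eta$ of a diagonal unitary, and so $\|R_z^HR_z\|_F\lesssim\eta$. For two of the bins,
\[
U^HG_z^HG_{z'}U=T_z^HT_{z'}+R_z^HR_{z'},\qquad
\|R_z^HR_{z'}\|_F^2\le\|R_z^HR_z\|_F\|R_{z'}^HR_{z'}\|_F .
\]
By \eqref{WH}, each $U^HG_\nu U$ is therefore within $O(\eta)$ of a diagonal unitary $\Lambda_\nu$.

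Complete $U$ to a basis, and write $G_\nu=\left(\begin{smallmatrix}T&X\\X'&T'\end{smallmatrix}\right)$. The identities $XX^H=I-TT^H$ and $X'^HX'=I-T^HT$ show that the fourth powers of the singular values of $X$ and $X'$ sum to $O(\eta^2)$. Both blocks have rank at most $d$. By H\"older's inequality, their trace norms are $O(r^{3/4}\eta^{1/2})$ and their squared Frobenius norms are $O(\sqrt r\,\eta)$. Finally, let $\Gamma_\nu$ be a unitary polar factor of $T'$. Since $I-T'^HT'=X^HX$, we have $\|T'-\Gamma_\nu\|_F\le\|X^HX\|_F$, which is both $O(\eta)$ and at most $\|X\|_F$.
\end{proof}

\begin{lemma}\label{comm}
Let $\ell\ge1$ be an integer with $\delta\ell^2\le1/2$. Suppose each $G_\nu^\ell-\hat G_\nu^\ell$ is the sum of a matrix of rank at most $N/10$ and a matrix of trace norm at most $t$. Then $t\ge N\delta\ell^2/2$.
\end{lemma}
\begin{proof}
All singular values of $[G_1^\ell,G_2^\ell]$ equal $2\sin(\pi\delta\ell^2)\ge4\delta\ell^2$. The commutator $[\hat G_1^\ell,\hat G_2^\ell]$ has rank at most $d$. The two commutators differ by four terms, each a product of some $G_\nu^\ell-\hat G_\nu^\ell$ with a unitary. So $[G_1^\ell,G_2^\ell]$ is within trace norm $4t$ of a matrix of rank at most $d+4N/10\le N/2$. Apply Mirsky's inequality.
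\end{proof}

\subsection{Intermediate $\rho$}
Take $\ell=\lfloor(2\delta)^{-1/2}\rfloor$ and $t=\ell\max_\nu\|Z_\nu\|_*$. Since $\|E_\nu\|_*\lesssim\sqrt N\eta=N\sqrt{\delta\mu}$, Lemma~\ref{comm} and \eqref{EB} give $1\lesssim\sqrt\mu+(\mu/\rho)^{1/4}$. Thus $\mu\gtrsim\min\{1,\rho\}$.

It remains to treat sufficiently large and sufficiently small $\rho$. As $\cF(\rho)\lesssim\sqrt\rho$, we may assume $\mu\le\sqrt\rho$.

\subsection{Large $\rho$}
Let $n=KQ\ell^2$ for an integer $\ell\ge1$, with $d\le n\le N/4$. We claim that
\begin{equation}\label{KF}
\|Z_1\|_{(2n)}+\|Z_2\|_{(2n)}\ge n/\ell=\sqrt{KQn}.
\end{equation}
Write $\hat G_\nu=G_\nu e^{jH_\nu}$ with $H_\nu$ Hermitian and $\|H_\nu\|\le\pi$. The singular values of $H_\nu$ are at most $\pi/2$ times those of $Z_\nu$. For $0\le\tau\le1$, put
\[
G_\nu(\tau)=G_\nu e^{j\tau H_\nu},\qquad
W(\tau)=G_2(\tau)^\ell G_1(\tau)^\ell G_2(\tau)^{-\ell}G_1(\tau)^{-\ell}.
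\]
Then $\|\dot W\|_{(2n)}\le\pi\ell\sum_\nu\|Z_\nu\|_{(2n)}$. An analytic family of unitaries has analytic real eigenphases $\varphi_i$ and orthonormal eigenvectors $v_i$ \cite[Ch.~II]{Kato}. Since $j\dot\varphi_i=v_i^HW^H\dot Wv_i$, a sum of at most $2n$ phases changes at speed at most $\|\dot W\|_{(2n)}$.

We have $W(0)=e^{j2\pi n/N}I$, so start all phases at $2\pi n/N$. Their sum remains $2\pi n$, because $\det W=1$. At $\tau=1$, all but at most $d$ of them lie in $2\pi\ZZ$. If at most $2n$ final phases are positive, select them all. Otherwise select $2n$ positive ones, of which at least $n$ are at least $2\pi$. In either case the selected phases end with sum at least $2\pi n$, and they started with sum at most $4\pi n^2/N\le\pi n$. This proves \eqref{KF}.

By \eqref{EB}, the $B_\nu$ contribute at most half of the right side of \eqref{KF} once $n\ge C\rho^{-1/4}N$. Also $d,KQ\le4\epsilon N\le4\rho^{-1/2}N$, and consecutive values of $KQ\ell^2$ differ by a factor of at most $4$. Hence
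\[
\|E_1\|_{(i)}+\|E_2\|_{(i)}\gtrsim\sqrt{KQ\,i}\qquad\text{for all integers } C\rho^{-1/4}N\le i\le N/2 .
\]
Hardy's inequality $\sum_i(\|E\|_{(i)}/i)^2\le4\|E\|_F^2$ now yields $\eta^2\gtrsim KQ\log\rho$.

\subsection{Small $\rho$}
Here $\delta/\epsilon\le\rho\le1/2$, so $r\ge\epsilon N/2$. Put $p=\lfloor N/(120r)\rfloor\asymp1/\epsilon$. Fix $\nu$ and omit it. Let $X$ be the upper right block of $G$, and let $\Pi$ select the last $d$ coordinates. In the identity
\[
G^\ell-\hat G^\ell=\sum_{t=0}^{\ell-1}\hat G^{\ell-1-t}ZG^t,
\]
the last $d$ rows have rank at most $d$. Up to an error of trace norm $O(\ell N\sqrt{\delta\mu})$, the other rows equal
\begin{equation}\label{gf}
\Lambda^{\ell-1}\sum_{t=0}^{\ell-1}g(t)f(t),\qquad
g(t)=\Lambda^{-t}X\Gamma^t,\quad f(t)=\Gamma^{-t}\Pi G^t .
\end{equation}
Both $g$ and $f$ are orbits of maps that are unitary for the Frobenius norm. By Lemma~\ref{block}, $\|g(t)\|_F^2$ and $\|f(t+1)-f(t)\|_F^2=\|\Pi Z\|_F^2$ are $O(\sqrt r\,\eta)$.

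Let $\mathcal P_i$ be the orthogonal projection, in the variable $t$, onto sequences that are affine on each dyadic interval of length $2^i$. Let $u_i$ and $v_i$ be the means of $\|g-\mathcal P_ig\|_F^2$ and $\|f-\mathcal P_if\|_F^2$ over such an interval. They do not depend on the interval, and $0=u_1\le u_2\le\cdots\lesssim\sqrt r\,\eta$.

Expand $f(t)=\sum_\omega e^{j\omega t}f_\omega$, with orthogonal $f_\omega$ and $|\omega|\le\pi$. Taylor's formula gives $v_i\lesssim\sum_\omega\min\{1,(2^i\omega)^4\}\|f_\omega\|_F^2$. Therefore
\[
\sum_i4^{-i}v_i\lesssim\sum_\omega\omega^2\|f_\omega\|_F^2\lesssim\sqrt r\,\eta .
\]
For $i\ge2$, let $w_i$ be the sum over $\nu=1,2$ of $2^{-i}\sqrt{(u_i-u_{i-1})v_i}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{wsum}
\sum_iw_i\lesssim\sqrt r\,\eta\le N\sqrt{\epsilon\delta\mu}.
\end{equation}

Now let $\ell=2^np$ with $n\ge1$, and put $\Delta_i=\mathcal P_{i-1}-\mathcal P_i$. Orthogonality gives
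\[
\sum_{t<\ell}gf=\sum_{t<\ell}(\mathcal P_ng)(\mathcal P_nf)+\sum_{i=2}^n\sum_{t<\ell}(\Delta_ig)(\Delta_if).
\]
The range of $\mathcal P_n$ has dimension $2p$, so the first term has rank at most $2pd$. The $i$th remaining term has trace norm at most $\ell\sqrt{(u_i-u_{i-1})v_i}\le\ell2^iw_i$. Since $(2p+1)d\le N/10$, Lemma~\ref{comm} shows that
\[
N\delta\ell\lesssim N\sqrt{\delta\mu}+\sum_{i\le n}2^iw_i\qquad\text{whenever }\sqrt\delta\,\ell\le1/2 .
\]
If also $\sqrt\delta\,\ell\ge C\rho^{1/4}$, the first term on the right is absorbed, and $N\delta p\lesssim\sum_{i\le n}2^{i-n}w_i$. Because $\sqrt\delta\,p\lesssim\sqrt\rho$, at least $c\log(1/\rho)$ values of $n$ meet both conditions. Summing over them and using \eqref{wsum},
\[
(N\delta/\epsilon)\log(1/\rho)\lesssim N\sqrt{\epsilon\delta\mu}.
\]
This is $\mu\gtrsim\rho\log^2(1/\rho)$, which completes the proof.

\section{Proof of Theorem \ref{upper}}\label{appB}
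\subsection{Preliminaries}
Identify $(k,q)\in\ZZ^2$ with the \emph{site} $\xi=(k/K,q/Q)$ of the lattice $\LL=K^{-1}\ZZ\times Q^{-1}\ZZ$. Distances are in the maximum norm $|\cdot|$, so $\Omega=\{z\in\LL:0<|z|\le1\}$. Put $L=\delta^{-1/2}$. If $L$ is bounded, then $\rho\ge\delta\gtrsim1$ and $U=I$ suffices. We therefore assume that $L$ is large.

Let $A_1=\lceil KL\rceil$ and $A_2=\lfloor N/A_1\rfloor\ge Q(L-2)$. Let $\mathbf e$ be a unit eigenvector of $D^{-1}J^{A_1}$, and $\mathbf e_\xi=G_\xi\mathbf e$. By \eqref{WH}, $\mathbf e_\xi$ is again an eigenvector, with the eigenvalue multiplied by $e^{-j2\pi(k+A_1q)/N}$. In particular all eigenvalues are simple. Let $\mathbb A$ be the lattice of sites with $N\mid k+A_1q$. Then $\mathbf e_\xi$ and $\mathbf e_{\xi'}$ are proportional if $\xi-\xi'\in\mathbb A$, and orthogonal otherwise. Moreover,
\begin{equation}\label{zak}
G_z\mathbf e_\xi=e^{-j2\pi\delta z_1\xi_2}\,\mathbf e_{\xi+z}.
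\end{equation}
The pairs $(k,q)=(A_1,-1)$ and $(N-A_1A_2,A_2)$ generate $\mathbb A$. As sites, they are within $O(1)$ of $(L,0)$ and $(t,L)$ for some $0\le t\le L$. The sites of $[0,L-3]^2$ are distinct modulo $\mathbb A$.

Write $S_z$ for the shift by $z$ on $\LL$ or on a quotient of $\LL$. On a finite quotient, the characters diagonalize all $S_z$. For an integer $a\ge2$, let $\mathbb T_a=\LL/a\ZZ^2$ and $w(\xi)=w_{a,s}(\xi_1)w_{a,s}(\xi_2)$, as in \eqref{win}. The \emph{folding isometry} $V_{a,s}:\ell^2(\mathbb T_a)\to\ell^2(\LL)$ extends a function periodically and multiplies it by $w$.

If $T$ is a shift by $z$ with weights $\omega(\xi)$, then $V_{a,s}^HTV_{a,s}$ is a shift by $z$ whose weight at $\tau$ is
\begin{equation}\label{foldw}
\sum_{\xi\equiv\tau}w(\xi+z)w(\xi)\omega(\xi).
\end{equation}
For $\omega=1$ this equals $1-\frac12\sum_{\xi\equiv\tau}(w(\xi+z)-w(\xi))^2$. That is $1-O(s^{-2})$ at $O(KQas)$ sites, and $1$ elsewhere. Hence, for $z\in\Omega$,
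\begin{equation}\label{fold}
\|V_{a,s}^HS_zV_{a,s}-S_z\|_F^2\lesssim KQ\,a/s^3,\qquad
\|S_zV_{a,s}-V_{a,s}S_z\|_F^2\lesssim KQ\,a/s .
\end{equation}

We distinguish two cases by a small absolute constant $\rho_0$, which is fixed in the second case.

\subsection{The Case $\rho\ge\rho_0$}
Here we need $\cV_U(z)\lesssim KQ\log(2+\rho)$.

\subsubsection{A Vortex Basis}
For $\lambda\in\mathbb A$ we have $\mathbf e_{\xi+\lambda}=c_\lambda(\xi)\mathbf e_\xi$, where $c_\lambda(\xi)=c_\lambda(0)e^{j2\pi\delta\xi_1\lambda_2}$. This formula defines $c_\lambda$ on $\mathbb R^2$, and $c_{\lambda+\lambda'}(\xi)=c_\lambda(\xi+\lambda')c_{\lambda'}(\xi)$. We construct a unimodular function $v$ with $v(\xi+\lambda)c_\lambda(\xi)=v(\xi)$.

Center the parallelogram spanned by the two generators at $0$. It contains $\{|\xi|\le L/5\}$ and has diameter $O(L)$. Set $v=1$ at one corner, which determines $v$ at all corners. Interpolate the phase linearly, with total change at most $\pi$, along the two adjacent sides. This determines $v$ on the opposite sides, and the boundary values are $O(1/L)$-Lipschitz. Extend them inward as constants on rays from $0$, put $v(0)=1$, and extend to the plane by the required relation.

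The vectors $\mathbf f_\xi=v(\xi)\mathbf e_\xi$ form an orthonormal basis indexed by $\LL/\mathbb A$, in which we now work. By \eqref{zak}, $G_z$ is a shift with weights
\begin{equation}\label{vortex}
\omega_z(\xi)=e^{-j2\pi\delta z_1\xi_2}\,v(\xi)\,\overline{v(\xi+z)}=1+O\big(1/(1+|\xi|)\big)
\end{equation}
for $\xi$ in the parallelogram. In particular $\|G_z-S_z\|_F^2\lesssim KQ\log L$.

Put $\ell=\lfloor c\min\{L,(r/KQ)^{3/4}\}\rfloor$ with $c$ small. If $\ell=0$, then $r\lesssim KQ$ and $\rho\asymp L^4$, and the characters of $\LL/\mathbb A$ give the required $U$. Otherwise $\ell\asymp L\min\{1,\rho^{-1/4}\}$, so $\log(L/\ell)\lesssim\log(2+\rho)$. We then treat the core of the vortex separately.

\subsubsection{The Core}
Regard $V=V_{8\ell,2\ell}$ as an isometry into $\ell^2(\LL/\mathbb A)$. Its window is supported in $|\xi|\le5\ell$ and equals $1$ on $|\xi|\le3\ell$. By \eqref{foldw} and \eqref{vortex}, $V^HG_zV$ has weights $\omega_z(\tau)+O(1/\ell)$ for $|\tau|\le4\ell$.

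Let $s=\lceil\ell^{1/3}\rceil$ and $a=8\ell-4-s$. Let $V':\ell^2(\mathbb T_a)\to\ell^2(\mathbb T_{8\ell})$ be $V_{a,s}$ followed by multiplication by $\bar v$, and put $U_1=VV'$. The factor $\bar v$ turns the above weights into $1+O(1/\ell)$. Thus \eqref{foldw} and \eqref{fold} give
\begin{equation}\label{core}
\|U_1^HG_zU_1-S_z\|_F^2\lesssim KQ(1+\ell/s^3)\lesssim KQ .
\end{equation}
The range of $U_1$ has codimension $KQ(64\ell^2-a^2)\lesssim KQ\ell^{4/3}$ in that of $V$. This is at most $r$ when $c$ is small.

\subsubsection{The Complement}
The characters of $\mathbb T_{8\ell}$ have frequencies in $(8\ell)^{-1}\ZZ^2$, modulo the dual lattice $\LL^*$. Move each frequency by $O(1/L)$ to a point of the dual lattice $\mathbb A^*$. The new frequencies are $(16\ell)^{-1}$-separated modulo $\LL^*$. Mapping normalized characters accordingly defines an isometry $V_0:\ell^2(\mathbb T_{8\ell})\to\ell^2(\LL/\mathbb A)$ with $\|S_zV_0-V_0S_z\|_F^2\lesssim KQ$.

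Let $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. By Poisson summation, the new characters are orthogonal on $\LL$ for the weight $\prod_{i=1,2}\operatorname{sinc}^2(\xi_i/16\ell)$. This weight has total mass $KQ(16\ell)^2$ and is bounded below on $|\xi|\le5\ell$. So a unit vector in the range of $V_0$ has energy $O(\ell^2/L^2)$ on that square, and $\|V^HV_0\|\le1/2$ for small $c$.

Put $F=V_0-V$, $A=I-V^HV_0$ and $\Theta=I-FA^{-1}F^H$. From $F^HF=A+A^H$ and $F^HV_0=A$, we see that $\Theta$ is unitary and $\Theta V_0=V$. By \eqref{fold}, both $S_zF-FS_z$ and $[S_z,A]$ have squared Frobenius norm $O(KQ)$. As $\|A^{-1}\|\le2$, so does $[S_z,\Theta]$.

Let the columns of $U_2$ be the images under $\Theta$ of the normalized characters not used by $V_0$. They span the orthogonal complement of the range of $V$, and hence vanish on $|\xi|\le3\ell$. If $\Lambda_z$ is the diagonal matrix of the eigenvalues of $S_z$ on these characters, then
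\begin{equation}\label{compl}
\|G_zU_2-U_2\Lambda_z\|_F^2\lesssim\sum_{|\xi|>3\ell}|\omega_z(\xi)-1|^2+\|[S_z,\Theta]\|_F^2\lesssim KQ\log(L/\ell).
\end{equation}

Let $U$ consist of $U_2$ and the images under $U_1$ of the normalized characters of $\mathbb T_a$. Then \eqref{core}, together with \eqref{compl} for $\pm z$, bounds $\cV_U(z)$ as required. Finally,
\[
\Tr T_z=\Tr G_z-\Tr V^HG_zV+\Tr U_1^HG_zU_1=0,
\]
since each term is the trace of a weighted shift without fixed sites.

\subsection{Tools for the Case $\rho<\rho_0$}
The plan is to remove the phases in \eqref{zak} by diverting a little energy into idle dimensions, and then to fold.

Write $\xi=(x,y)$. A \emph{sheet} is a rectangle $R$ with a smooth real 1-form $\alpha$. For each $z\in\Omega$ it carries the operator on $\ell^2(R\cap\LL)$ that sends the site $\xi$ to $\xi+z$ with weight $\exp(-j\int_{[\xi,\xi+z]}\alpha)$, or to zero if $\xi+z\notin R$. A sheet is \emph{flat} if $\alpha=0$. A collection of sheets carries the direct sum of these operators.

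A family $\{X_z\}$ \emph{simulates} $\{X_z'\}$ at \emph{cost} $t$ if one isometry $V$ satisfies $\|V^HX_zV-X'_z\|_F^2\le KQt$ for all $z\in\Omega$. Under composition, the square roots of the costs add. Three operations have no cost:
\begin{itemize}
\item adding an exact form to $\alpha$, called a gauge change and denoted by $\equiv$;
\item translating a sheet by a vector in $2\ZZ^2$;
\item cutting out subrectangles at mutual distance greater than $1$, as separate sheets.
\end{itemize}

Let $\Psi$ be a smooth isometry-valued function on $R$. Its rows are indexed by given \emph{host} sheets over $R$, and its columns by \emph{new} sheets over $R$. Let $\tilde\alpha$ and $\alpha$ be the diagonal matrices of their respective forms, and set
\[
\nabla\Psi=\dd\Psi+j\tilde\alpha\Psi-j\Psi\alpha .
\]
The form $\Psi^H\nabla\Psi$ is skew-Hermitian.

\begin{lemma}\label{transport}
If $\Psi^H\nabla\Psi=0$, the hosts simulate the new sheets at cost
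$(KQ)^{-1}\sum_{\xi\in R\cap\LL}\sup_{|\xi'-\xi|\le1}\|\nabla\Psi(\xi')\|_F^4$, where the norm of a form is its maximum on vectors $|z|\le1$.
\end{lemma}
\begin{proof}
Let $V$ be pointwise multiplication by $\Psi$. Along $\xi+tz$, $0\le t\le1$, put $Y(t)=e^{j\int_0^t\tilde\alpha}\,\Psi(\xi+tz)\,e^{-j\int_0^t\alpha}$. Then $\dot Y^HY=0$ and $\|\dot Y\|_F\le\|\nabla\Psi\|_F$. Up to a unitary factor, the error in the block from $\xi$ to $\xi+z$ is
\[
Y(1)^HY(0)-I=\int_0^1\dot Y(t)^H\big(Y(0)-Y(t)\big)\,\dd t,
\]
whose Frobenius norm is at most $\sup_t\|\dot Y\|_F^2$.
\end{proof}

A host only has to cover the support of its row. We will also apply the lemma to strips inside a larger sheet, translated onto one rectangle. If $\Psi=\binom I0$ and the form is unchanged within distance $1$ of the long sides, then $V$ extends by the identity to the rest of that sheet with no further error.

In the next two lemmas, matrices have at most $m$ columns. We write $F=O_s(t)$ if $F$ is smooth and, for each $i\ge0$, its derivatives of order $i$ are bounded by $(2m)^{C_i}ts^{-i}$, with absolute constants $C_i$. Part (a) below is the construction of \cite{NR} with bounds added.

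\begin{lemma}\label{repair}
(a) If $H=O_s(1/s)$ is a Hermitian matrix-valued 1-form, there is an isometry-valued $\Phi=O_s(1)$, with at most $8m^3$ rows, such that $\Phi^H\dd\Phi=jH$.

(b) Let $0<\beta\le1/2$, and suppose $\Psi_0^H\nabla\Psi_0=jH=O_s(\beta^2/s)$. Suppose $H$ is supported in rectangles with disjoint $s$-neighborhoods, on which $\alpha=O_s(1/s)$. With $8m^3$ additional flat hosts over each neighborhood, $\Psi_0$ can be changed there into $\Psi$ with
\[
\Psi^H\nabla\Psi=0,\qquad \|\nabla\Psi\|_F\le\|\nabla\Psi_0\|_F+(2m)^C\beta/s .
\]
\end{lemma}
\begin{proof}
(a) We may take the size to be $m$. Let $E_i$ run over the $2m^2$ matrices $(I\pm X)/(2m^2)$, where $X$ runs over a Frobenius-orthonormal basis of the Hermitian matrices. They are positive semidefinite and sum to $I$. We can write $H=\sum_i\sum_{\nu=1,2}f_{i\nu}E_i\,\dd\xi_\nu$ with real $f_{i\nu}=O_s(1/s)$. Choose $\lambda=(2m)^C/s\ge2\sup|f_{i\nu}|$, and let $\Phi$ be the stack, over $i$, $\nu$ and both signs, of the blocks
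\[
\tfrac12\sqrt{1\pm f_{i\nu}/\lambda}\;e^{\pm2j\lambda\xi_\nu}E_i^{1/2}.
\]
Each pair of signs contributes $E_i/2$ to $\Phi^H\Phi$ and $jf_{i\nu}E_i\,\dd\xi_\nu$ to $\Phi^H\dd\Phi$.

(b) For each rectangle, take a cutoff $\chi=O_s(\beta)$ with $0\le\chi\le\beta$, equal to $\beta$ on the rectangle and supported in its neighborhood. By (a), choose $\Phi$ with $\Phi^H\dd\Phi=j\alpha-j(\beta^{-2}-1)H$. Stack $\sqrt{1-\chi^2}\,\Psi_0$ and $\chi\Phi$ to form $\Psi$. Then $\Psi^H\nabla\Psi=j(1-\chi^2/\beta^2)H=0$, and the bound follows by differentiation.
\end{proof}

The next lemma lets $m$ strips share two flat hosts.

\begin{lemma}\label{loop}
Let $0<\beta\le1/2$, and let $\phi$ be a real vector with $|\phi_n|\le\beta^2/n^2$ for $n\le m$. There is a path of isometries $Y_\phi(\tau)$, $0\le\tau\le1$, with two more rows than columns, such that
\[
Y_\phi(0)=\binom I0,\quad Y_\phi(1)=\binom{\Diag(e^{-j\phi_n})}{0},\quad
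Y_\phi^H\dot Y_\phi=0,\quad \|\dot Y_\phi\|_F^2\lesssim\beta^2\log(2m).
\]
If $\phi=O_s(\beta^2)$ and $\tau=O_s(1)$ depend on $\xi$, the two blocks of $Y_\phi(\tau)$ are $I+O_s(\beta^2)$ and $O_s(\beta)$.
\end{lemma}
\begin{proof}
Define a matrix $W$ with two rows, labeled $\pm$, by
\[
W_{\pm,n}(\tau)=a_{\pm,n}\big(e^{\pm j2\pi n\tau}-1\big),\qquad
a_{\pm,n}=\Big(\frac{\beta^2n^{-2}\pm\tan(\phi_n/2)}{8\pi n}\Big)^{1/2}\asymp\beta n^{-3/2}.
\]
Then $\|W\|_F\lesssim\beta$ and $\|\dot W\|_F^2=\pi\beta^2\sum_n1/n$. Put
\[
Z(\tau)=2\int_0^\tau W^H\dot W,\qquad Y_\phi=\binom{I-Z}{2W}(I+Z)^{-1}.
\]
Since $Z+Z^H=2W^HW$, we have $\|(I+Z)^{-1}\|\le1$, and $Y_\phi$ is an isometry. Differentiation gives
\[
\dot Y_\phi=\Big[\binom{-\dot Z}{2\dot W}-Y_\phi\dot Z\Big](I+Z)^{-1},\qquad
(I+Z)^HY_\phi^H\dot Y_\phi(I+Z)=4W^H\dot W-2\dot Z=0 .
\]
The first identity shows $\|\dot Y_\phi\|_F\lesssim\|\dot W\|_F$. Orthogonality of the harmonics gives $Z(1)=j\Diag(\tan(\phi_n/2))$, which yields the endpoint. The last assertion follows from $W=O_s(\beta)$ and $Z=O_s(\beta^2)$.
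\end{proof}

\subsection{The Case $\rho<\rho_0$}
\subsubsection{Parameters}
Put $b=\log(1/\rho)$. As before, $r\ge\epsilon N/2$. We choose absolute constants in the following order: $c_1\le1/2$ small, $c_2$ small, $C_0$ large, and $\rho_0$ small. Define:
\begin{itemize}
\item $m\ge2$, the largest power of two not exceeding $\min\{1/\rho,\,2\epsilon^{-c_1}\}$;
\item $P\ge1$, the least integer with $m^{-P}\le C_0b\sqrt\rho$, and $\theta=c_2\epsilon/P$;
\item $h_0$, the largest even integer with $L':=6m^Ph_0\le(1-\epsilon/8)L$, and $h_i=m^ih_0$.
\end{itemize}
Minimality gives $(P-1)\log m\le b/2$, so $P\le b$. Since $\epsilon\le2\delta^\gamma\le2\rho^\gamma$, we also have $\log m\gtrsim\gamma b$. Hence
\begin{equation}\label{par}
P\log m\le2b,\qquad P\lesssim1/\gamma .
\end{equation}
For any fixed exponent $C$, the choice of $c_1,c_2$ makes $m^C\theta$ as small as we wish. Next,
\[
\theta Lm^{-P}\ge \frac{c_2C_0b}{Pm\sqrt\epsilon}\ge \frac{c_2C_0}{2}.
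\]
So for large $C_0$ we have $\theta h_0\ge1$, the number $\epsilon L$ is large, and $L'\ge(1-\epsilon/8-2\theta)L$.

\subsubsection{A Supply of Flat Hosts}
Compress $G_z$ to the vectors $\mathbf e_\xi$ with $\xi\in[0,L-4]^2$. By \eqref{zak}, the result is the sheet with form $\alpha_*=2\pi\delta\,y\,\dd x$, up to a scalar phase depending only on $z$. Cut out the \emph{main sheet} $[0,L']^2$. From the two margins, cut eight vertical and eight horizontal rectangles of length $L'$ and width $\epsilon L/100$, at even offsets.

Translation changes $\alpha_*$ by an exact form, so each set of eight can be placed over one rectangle with the form $\alpha_*$. Apply Lemma~\ref{repair}(a) with size $1$, $s=L$ and $H=-\alpha_*$, followed by Lemma~\ref{transport}. We obtain one flat sheet of each orientation, at cost $O(L^2L^{-4})=O(\delta)$.

Each of the $2P+1$ steps below uses flat strips of length $L'$ and total width $O(\theta L)$, including the gaps needed to cut and translate them. For small $c_2$ the supply is sufficient.

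\subsubsection{Concentrating the Curvature}
Fix a smooth nondecreasing function $\sigma$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define staircases and associated forms by
\[
p_{h,s}(t)=h\sum_{n\ge1}\sigma\Big(\frac{t-nh}{s}\Big),\qquad \alpha[p]=2\pi\delta\,p(y)\,\dd p(x).
\]
Thus $\alpha_*=\alpha[\mathrm{id}]$. If $g=\tilde p-p$, then discarding the exact form $2\pi\delta\,\dd(p(y)g(x))$ gives
\begin{equation}\label{tele}
\alpha[\tilde p]-\alpha[p]\equiv2\pi\delta\big(g(y)\,\dd\tilde p(x)-g(x)\,\dd p(y)\big).
\end{equation}

Take $h=h_0$, $s=\theta h$, $p=p_{h,s}$ and $\tilde p=\mathrm{id}$, so that $|g|\le2h$. We first change the form of the main sheet to $\alpha'=\alpha_*+2\pi\delta g(x)\,\dd p(y)$. Treat each strip $nh-2s\le y\le nh+3s$, $1\le n<L'/h$, on its own, in the gauge where $\alpha_*$ is $2\pi\delta(y-nh)\,\dd x$. Lemma~\ref{repair}(b) applies with size $1$, $\Psi_0=1$ and $\beta=h/L$. It uses eight flat strips of width $3s$ and gives $\|\nabla\Psi\|_F\lesssim\beta/s=1/(\theta L)$. The strips contain $O(\theta N)$ sites in total, so the cost is $O(\delta/\theta^3)$.

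By \eqref{tele}, $\alpha[p]\equiv\alpha'-2\pi\delta g(y)\,\dd x$. The last term changes each weight by $O(\delta h_0)$. We therefore reach the form $\alpha[p_{h_0,\theta h_0}]$ at the additional cost $O(\delta h_0^2)=O(m^{-2P})=O(\rho b^2)$.

\subsubsection{Coarsening}
Let $h$ be one of $h_0,\dots,h_{P-1}$. Put $s=\theta mh<h/6$ and $\beta=3mh/L\le1/2$. We pass from $\alpha[p_{h,s/m}]$ to $\alpha[p_{mh,s}]$ in two steps. Call the intervals $[nh,nh+s]$, $1\le n<L'/h$, \emph{ramps}, and call products of two ramps \emph{junctions}.

Apply \eqref{tele} along the chain $p_{-1}=p_{h,s/m}$ and $p_i=p_{2^ih,s}$, $0\le i\le\log m$. The difference $g_{-1}=p_0-p_{-1}$ is supported on the ramps. For $0\le i<\log m$, the difference $g_i=p_{i+1}-p_i$ is locally constant off the ramps, and $|g_i|\le2^ih$. Up to an exact form, the total change is therefore $\omega_0+\omega_1+\omega_2$, where $\omega_0=O_s(\beta^2/s)$ is supported in the junctions and
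\begin{align*}
\omega_1&=\sum_n\phi_n(y)\,\dd\sigma\Big(\frac{x-nh}{s}\Big),&
\phi_n&=2\pi\delta\sum_{0\le i<\log m,\ 2^{i+1}\mid n}2^{i+1}h\,g_i,\\
\omega_2&=\sum_n\psi_n(x)\,\dd\sigma\Big(\frac{y-nh}{s}\Big),&
\psi_n&=-2\pi\delta\sum_{0\le i<\log m,\ 2^{i}\mid n}2^{i}h\,g_i .
\end{align*}
The functions $\phi_n,\psi_n$ are $O_s(\beta^2)$, and are bounded by $9\delta h^2\gcd(n,m)^2$.

Split the indices $n$ into consecutive groups of $m$, one group being incomplete. Order each group by decreasing $\gcd(n,m)$. The $\nu$th index then has $\gcd(n,m)\le m/\nu$, so $|\phi_n|,|\psi_n|\le\beta^2/\nu^2$. This is the hypothesis of Lemma~\ref{loop}.

We first add $\omega_0+\omega_1$. For one group, translate the strips $nh-2s\le x\le nh+3s$ onto $-2s\le x\le3s$. The exterior derivative of the current form is $O_s(\beta^2/s^2)$ and is supported in the junctions. Integrating it in $x$ gives a gauge on each strip in which the form is $O_s(\beta^2/s)$, and vanishes unless $y$ lies in a ramp. Use the same gauge change for the new form. Add two flat hosts of width $s$, and with $\tau=\sigma(x/s)$ put
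\[
\Psi_0(x,y)=Y_{\phi(y)}(\tau)\,\Diag\big(e^{j\tau\phi_n(y)}\big).
\]
There are three regions to check.
\begin{itemize}
\item If $x\notin[0,s]$, then $\Psi_0=\binom I0$, the form is unchanged, and $\nabla\Psi_0=0$.
\item If $y$ lies in no ramp, the old form is zero and the new one is $\phi_n\,\dd\tau$, with $\phi_n$ locally constant. Hence $\nabla\Psi_0=\dot Y_\phi\Diag(e^{j\tau\phi_n})\,\dd\tau$. So $\Psi_0^H\nabla\Psi_0=0$ and $\|\nabla\Psi_0\|_F^2\lesssim(\beta/s)^2\log m$.
\item Near a junction, the two blocks of $\nabla\Psi_0$ are $O_s(\beta^2/s)$ and $O_s(\beta/s)$, by Lemma~\ref{loop}. So $\Psi_0^H\nabla\Psi_0=O_s(\beta^2/s)$.
\end{itemize}
Correct $\Psi_0$ at the junctions by Lemma~\ref{repair}(b). For one group this takes at most $8m^3L'/h$ flat squares of side $3s$. Placed end to end with gaps, they have length $O(m^4\theta L')\le L'$, so they fit into one strip of width $O(s)$. There are $O(L/(mh))$ groups, so the total width used is $O(\theta L)$, as promised.

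Summed over the groups, the common rectangles contain $O(\theta N)$ sites. A fraction $O(m\theta)$ of these lie within distance $s+1$ of a junction. Since $\beta/s=3/(\theta L)$, Lemma~\ref{transport} bounds the cost by
\begin{equation}\label{stage}
C\theta L^2(\beta/s)^4\big(\log^2m+m^C\theta\big)\lesssim\delta\theta^{-3}\log^2m .
\end{equation}
The exterior derivative of the new form is again $O_s(\beta^2/s^2)$ and supported in the junctions. So the same argument, with $x$ and $y$ exchanged, adds $\omega_2$ at the same cost.

\subsubsection{Completion of the Proof}
After $P$ coarsenings, the main sheet has the form $\alpha[p_{h_P,s}]$, with $s=\theta h_P\ge2$ and $L'=6h_P$. Removing its ramps in both coordinates leaves $36$ flat squares of side $h_P-s$. Let $a$ be the largest even integer not exceeding $h_P-2s$. Apply $V_{a,s}$ to each square, with the window centered in that square. By \eqref{fold}, we obtain the exact shifts on $36$ copies of $\mathbb T_a$, at cost $O(\delta/\theta^3)$.

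Let the columns of $U$ be the images of their normalized characters under the composite isometry. Then
\[
M=36KQa^2\ge N(1-\epsilon/8-5\theta)^2\ge N(1-\epsilon/2)\ge N-r .
\]
Adding the square roots of all costs, and using $\delta\theta^{-3}\asymp\rho P^3$ and \eqref{par}, we find
\[
\frac{\cV_U(z)}{KQ}\lesssim\rho b^2+P^2\,\delta\theta^{-3}\log^2m\lesssim\gamma^{-3}\rho\log^2(1/\rho).
\]
Finally, every isometry used before passing to characters preserves the residue of a site modulo $2\ZZ^2$, whereas a shift by $z\in\Omega$ changes it. The compression of $G_z$ thus has zero diagonal in the site basis, and $\Tr T_z=0$.

\section{Proof of Proposition \ref{half}}\label{appC}
Let $G_1=J^K$ and $G_2=D^Q$. We first derive a weak form of the uncertainty relation of \cite{MS}. For a unit vector $u$, put $a_\nu=u^HG_\nu u$ and $t=\max_\nu(1-|a_\nu|^2)$. Both $u^HG_1G_2u$ and $u^HG_2G_1u$ are within $t$ of $a_1a_2$. They differ by the factor $e^{j2\pi\delta}$, so $4\delta(1-t)\le2t$. Hence $t\ge\delta$.

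Let $\eta^2=\max_\Omega\cV_U$ and $R_\nu=(I-UU^H)G_\nu U$. Since $\pm(K,-Q)\in\Omega$, each matrix
\[
R_\nu^HR_{\nu'}=U^HG_\nu^HG_{\nu'}U-(U^HG_\nu U)^H(U^HG_{\nu'}U)
\]
has off-diagonal part of Frobenius norm at most $3\eta$. Let $b_n$ be the longer of the $n$th columns of $R_1$ and $R_2$. The Gram matrix of the $b_n$ has rank at most $N-M$, and its off-diagonal part has norm at most $6\eta$. By Mirsky's inequality, there are $m=2M-N$ indices over which $\sum\|b_n\|^4\le36\eta^2$.

For the $n$th column of $U$, the quantity $1-|a_\nu|^2$ is at most $\|b_n\|^2$ plus the off-diagonal energy in the $n$th column of $U^HG_\nu U$. Summing $t\ge\delta$ over the $m$ indices gives $m\delta\le6\eta\sqrt m+2\eta^2$. Therefore $\eta\ge\delta\sqrt m/7$, as claimed.

\end{document}
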